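\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear]{natbib}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{condition}{Condition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Estimating a smooth function on an arbitrary graph\\ from randomly placed labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well a function of bounded Laplacian energy can be estimated from randomly placed labels. The answer holds, with universal constants, for every weighted graph, every distribution of the labels, every region on which the error is measured and every noise level, including zero. Besides a term of Pinsker type it contains a term which compares, over all sets of vertices, the number of smooth functions supported by the set with the number of labels that fall in it. The risk is attained by the posterior of a Gaussian prior. The proof rests on a Nash inequality for covariance kernels, in which the number of labels plays the role of time. For binary labels at uniformly chosen vertices we also find the minimax risk on every graph for every order of smoothness, and an estimator that attains it adaptively.
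\end{abstract}

\section{Introduction}

\subsection{Learning on a graph from few labels}

In many applications of graph-based learning only a small part of the vertices carries an observation. The function of a few proteins in an interaction network is known, or a few images in a similarity graph have been labelled by hand. The remaining values are inferred from the assumption that the target varies little along the edges. This is usually expressed through the quadratic form of the graph Laplacian, following \cite{zgl} and \cite{belkin}. The basic statistical questions are how accurate such inference can be, and which properties of the graph decide this.

\cite{kvz,kvz2} answered these questions when all $n$ vertices are observed and the Laplacian eigenvalues grow like those of an $r$-dimensional grid. The optimal rate for a $\beta$-smooth function is then $n^{-\beta/(2\beta+r)}$, and Bayesian Laplacian regularisation attains it. Partially labelled graphs are among their motivating problems but are not covered by their theorems. They also ask for a theory that includes weighted graphs, graphs that violate their eigenvalue assumption, and estimation on a sub-region of an inhomogeneous graph.

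In this paper we treat these problems together. Once labels are scarce, the spectrum no longer determines the answer. A small, weakly attached part of the graph hardly affects the growth of the eigenvalues, but it may receive no labels at all. What is needed is a quantity that sees every part of the graph.

\subsection{Earlier work}

For general graphs, \cite{belkin} and \cite{johnson} give upper bounds for particular regularisation methods. These methods need not be optimal. Harmonic interpolation degenerates when labels are few (\cite{nadler}), which has led to alternatives such as those of \cite{elalaoui} and \cite{calder}. In graph signal processing, \cite{pesenson} relates recovery from a fixed set of vertices to a Poincar\'e inequality on its complement. \cite{chen} give upper and lower bounds for approximately bandlimited signals under random sampling, which match for two types of graphs defined through their eigenvectors.

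More is known when there is an ambient space. \cite{sanz} and \cite{rosa} obtain posterior contraction at unlabelled vertices for graphs sampled from a manifold, for sufficiently smooth targets. \cite{kns} find the optimal rates for recovering Sobolev functions on Euclidean domains from exact values at uniform random points, and ask which other sampling distributions achieve them.

The closest general result is that of \cite{pwx}. For regression over any ellipsoid with any random design, they show that the minimax risk is within a constant factor of the largest Bayes risk among Gaussian priors that satisfy the constraint on average. This is our starting point. Their expression is a supremum, over covariance matrices, of the expected trace of the inverse of a random matrix, and it leaves open how the risk depends on the graph. Evaluating it is an instance of the problem of learning curves for Gaussian processes, for which spectral information alone is known to be insufficient (\cite{sollich}).

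\subsection{Results and method}

Let $\nu(A)$ be the expected number of labels in a set of vertices $A$. Let $\lambda_k(A)$ be the $k$th eigenvalue of the Laplacian on functions that vanish outside $A$, relative to the norm in which the error is measured. Our main result, Theorem \ref{thm: reg}, states that the minimax risk over functions of energy at most $Q^2$ is
\begin{equation}\label{eq: main}
Q^2\max_{A,\,k}\frac{e^{-\nu(A)/k}}{\lambda_k(A)}\;+\;S(\nu),
\end{equation}
up to universal constant factors in front of the expression and in the exponent. The noise term $S(\nu)$ is an explicit spectral quantity which vanishes for exact labels. Apart from noise, then, the only obstruction to learning is a region that receives too few labels per smooth function it supports. There are no assumptions on eigenvalues, eigenvectors, degrees or volume growth, and no logarithmic factors. The number of vertices does not enter the constants.

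The main work is the upper bound. We let the labels arrive one at a time and follow the posterior variance of an arbitrary Gaussian prior. If it decreases slowly, a Nash inequality for covariance kernels produces a region with more small eigenvalues than labels. Applied directly, this argument needs a new batch of labels for each halving of the variance. We avoid that loss by compressing the prior to the scale of its median posterior variance.

We derive several further results. A bound on the supremum norm amounts to adding an optimally chosen potential to the Laplacian. In the setting of \cite{kvz} with $\beta\le1$, their rate persists under partial labelling if and only if the local dimension of the graph nowhere exceeds $r+2\beta$. Finally, by a separate argument, we find the adaptive minimax risk for binary labels at uniformly chosen vertices, for every graph and every $\beta>0$.

\subsection{Organisation}

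Section \ref{sec: geom} describes the model, defines the two terms in \eqref{eq: main} and evaluates them in examples. Section \ref{sec: general} contains two general theorems on the posterior variance of Gaussian priors, which are proved in Section \ref{sec: proofs}. Regression and classification are treated in Section \ref{sec: stat}. Section \ref{sec: conc} discusses what remains open.

\section{Local geometry of a partially labelled graph}\label{sec: geom}

\subsection{Graphs, labels and risk}

Let $V=\{1,\dots,n\}$, with edge weights $w_{xy}=w_{yx}\ge0$ and a potential $\kappa_x\ge0$. The energy of a function $f$ on $V$ is
\begin{equation}\label{eq: energy}
\En(f)=\sum_{x<y}w_{xy}|f(x)-f(y)|^2+\sum_x\kappa_x|f(x)|^2=f^TLf.
\end{equation}
We assume that $L$ is positive definite, that is, $\kappa$ is positive somewhere on each connected component. The potential may be arbitrarily small.

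Let $\nu$ and $\mu\neq0$ be finite measures on $V$. Independently for each $x$, vertex $x$ is labelled a Poisson$(\nu_x)$ number of times. We write $X=(X_i)$ for the list of labelled vertices and observe $X$ together with
\begin{equation}\label{eq: model}
Y_i=f(X_i)+\sigma\xi_i,
\end{equation}
where $\sigma\ge0$ and the $\xi_i$ are independent standard normal variables. For $\sigma=0$ this means that each value $f(x)$ is revealed with probability $1-e^{-\nu_x}$. The error is measured by $\|f\|_\mu^2=\sum_x\mu_x|f(x)|^2$, so a sub-region is studied by letting $\mu$ vanish outside it. For $Q>0$ the minimax risk is
\[
R=\inf_{\hat f}\ \sup_{\En(f)\le Q^2}\EE_f\|\hat f-f\|_\mu^2.
\]

A \emph{field} is a map $F:V\to\RR^p$, for any finite $p$. We define $\En(F)$ and $\|F\|_\mu$ by the same formulas, with $|\cdot|$ the Euclidean norm. Both $\En(F)$ and $\|F\|_\mu^2$ are linear in the kernel $K(x,y)=\qv{F(x),F(y)}$, and every positive semi-definite kernel arises from a field. What distinguishes \eqref{eq: energy} from a general quadratic form is that
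\begin{equation}\label{eq: lip}
\En(\Phi\circ F)\le \ell^2\,\En(F)\qquad\text{if $\Phi$ is $\ell$-Lipschitz and $\Phi(0)=0$}.
\end{equation}
We write $\preceq$ for the positive semi-definite order and $\tr M_+$ for the sum of the positive eigenvalues of $M$. We use the conventions $0/0=0\cdot\infty=1/\infty=0$.

\subsection{The two terms of the risk}

The Dirichlet eigenvalues of a set $A\subset V$ are
\[
\lambda_k(A)=\min_{W}\ \max_{0\ne f\in W}\frac{\En(f)}{\|f\|_\mu^2}\in(0,\infty],\qquad k\ge1,
\]
where $W$ ranges over the $k$-dimensional spaces of functions that vanish outside $A$. For $k>|A|$ we put $\lambda_k(A)=\infty$. Define
\[
H(\nu)=\max_{A\subset V,\ k\ge1}\frac{e^{-\nu(A)/k}}{\lambda_k(A)}.
\]
For the noise term we set, for $t\ge0$,
\begin{align*}
N_\nu(t)&=\sup\Big\{\|F\|_\mu^2-t\En(F):\ \sum_x\nu_xF(x)F(x)^T\preceq I\Big\},\\
S(\nu)&=\inf_{t\ge0}\big(tQ^2+\sigma^2N_\nu(t)\big).
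\end{align*}
Identifying measures with diagonal matrices, the constraint reads $\nu^{1/2}K\nu^{1/2}\preceq I$. Hence if all $\nu_x$ are positive,
\[
N_\nu(t)=\tr\big(\nu^{-1/2}(\mu-tL)\nu^{-1/2}\big)_+ .
\]
In general $N_{a\nu}=N_\nu/a$ for $a>0$, and $S(\nu)=0$ if $\sigma=0$. If $\sigma>0$, Lagrange duality in the variable $K$ gives
\begin{equation}\label{eq: dual}
S(\nu)=\max\Big\{\|F\|_\mu^2:\ \En(F)\le Q^2,\ \sum_x\nu_xF(x)F(x)^T\preceq\sigma^2I\Big\}.
\end{equation}

\subsection{Uniform labels and examples}\label{sec: uniform}

In the \emph{uniform case} $\mu$ is the uniform probability measure and $\nu=m\mu$, so that $m$ is the expected number of labels. We then write $\|\cdot\|_n$ and $\qv{\cdot,\cdot}_n$ for the norm and inner product of $L^2(\mu)$, and $\En(f)=\qv{f,\Delta f}_n$ with $\Delta=nL$. The eigenvalues of $\Delta$ are $\lambda_k=\lambda_k(V)$, with orthonormal eigenfunctions $\psi_k$. Here
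\[
N_\nu(t)=\frac1m\sum_k(1-t\lambda_k)_+,
\]
so $S$ is the familiar trade-off between bias and variance on an ellipsoid. The following lemma helps to evaluate $H$.

\begin{lem}\label{lem: count}
In the uniform case, for $k\le|A|$,
\[
k\le2\mu(A)\max_x\sum_{i:\,\lambda_i\le2\lambda_k(A)}\psi_i(x)^2.
\]
\end{lem}

\begin{proof}
Let $\phi_1,\dots,\phi_k$ be the first $k$ orthonormal Dirichlet eigenfunctions of $A$. Each has energy at most $\lambda_k(A)$, so at least half of its squared norm lies on the $\psi_i$ with $\lambda_i\le2\lambda_k(A)$. Summing over these $i$ and using Bessel's inequality, $k/2\le\sum_i\sum_l\qv{\phi_l,\psi_i}_n^2\le\sum_i\|1_A\psi_i\|_n^2$.
\end{proof}

To compare with \cite{kvz}, consider a sequence of graphs with ordinary Laplacians $L_0$ and put $\Delta=I+n^{2/r}L_0$. Their \emph{geometry condition with parameter $r$} amounts to $\lambda_k\gtrsim k^{2/r}$ for all $k$ and $\lambda_k\lesssim k^{2/r}$ for $k$ up to a fixed fraction of $n$. Their Sobolev balls are, up to the radius, the sets $\{f:\qv{f,\Delta^\beta f}_n\le Q^2\}$. We will use a pointwise counterpart of their condition in Theorem \ref{thm: dim} only.

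\begin{condition}
The \emph{local condition holds with parameter $d$} if $\sum_{k:\lambda_k\le\lambda}\psi_k(x)^2\lesssim\lambda^{d/2}$, uniformly in $n$, $x\in V$ and $\lambda\ge1$.
\end{condition}

By Lemma \ref{lem: count} it implies $\lambda_k(A)\gtrsim(k/\mu(A))^{2/d}$, and therefore
\begin{equation}\label{eq: Hd}
H(m\mu)\lesssim m^{-2/d},\qquad m>0.
\end{equation}

\begin{ex}[Homogeneous graphs]
The eigenfunctions of an $r$-dimensional grid are uniformly bounded, so the local condition holds with $d=r$. On any vertex-transitive graph with constant potential, the sum in Lemma \ref{lem: count} does not depend on $x$ and equals its number of terms. It follows that
\[
\max_k\frac{e^{-m/k}}{\lambda_k}\le H(m\mu)\le2\max_k\frac{e^{-m/(2k)}}{\lambda_k}.
\]
On such graphs the spectrum does determine the risk.
\end{ex}

\begin{ex}[Grid with a tail]\label{ex: tail}
Attach a path $A$ with about $n^{1/r}$ vertices by one edge to a grid of dimension $r\ge2$. The edge changes the number of eigenvalues below $\lambda$ by at most one, and the path contributes $O(\sqrt\lambda)$ of them. So the geometry condition still holds with parameter $r$. A linear function on the path shows that $\lambda_1(A)\lesssim1$. Hence $H(m\mu)\gtrsim1$ as long as $m\lesssim n^{1-1/r}$.
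\end{ex}

\begin{ex}[Hypercube]
The terms with $k=1$ correspond to the spectral profile of \cite{goel}. They do not suffice. Take $V=\{0,1\}^m$ and $\Delta=I+L_0$. Then $\lambda_{m+1}(V)=3$, so $H(m\mu)\ge1/(3e)$. The logarithmic Sobolev inequality of \cite{gross} gives $\lambda_1(A)\ge1+\log(1/\mu(A))$, so the terms with $k=1$ are $O(1/\log m)$.
\end{ex}

\begin{ex}[A single vertex]
Let the graph and $\nu$ be arbitrary and let $\mu$ be the point mass at $y$. Then $\lambda_k(A)$ is finite only if $k=1$ and $y\in A$. Its reciprocal is the effective resistance $\mathrm{Res}(y,A^c)$ between $y$ and the grounded set $A^c$, with the $\kappa_x$ read as conductances to the ground. Thus
\[
H(\nu)=\max_{A\ni y}e^{-\nu(A)}\,\mathrm{Res}(y,A^c).
\]
Each term involves only the set $A$ and the edges that meet it, and neighbourhoods of $y$ with many labels are exponentially discounted. In \eqref{eq: dual} we may replace $F$ by its component along $F(y)$. So $S(\nu)$ is within a factor $2$ of the Green function $(L/Q^2+\nu/\sigma^2)^{-1}(y,y)$.
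\end{ex}

\section{General results on posterior variance}\label{sec: general}

A field $F$ defines the centred Gaussian prior $f(x)=\qv{Z,F(x)}$, with $Z$ standard normal. Its expected energy is $\En(F)$. In the model \eqref{eq: model} the posterior covariance of $Z$ is
\[
\Sigma_X=\Big(I+\sigma^{-2}\sum_iF(X_i)F(X_i)^T\Big)^{-1}.
\]
For $\sigma=0$ this is to be read as its decreasing limit, the orthogonal projection onto the complement of the span of the $F(X_i)$. The centred posterior is the Gaussian law of the field $F_X=\Sigma_X^{1/2}F$, and the posterior variance at $y$ is $v_X(y)=|F_X(y)|^2$. The Bayes risk is
\[
b_\nu(F)=\EE\|F_X\|_\mu^2=\sum_y\mu_y\,\EE v_X(y).
\]

The first theorem bounds the Bayes risk of every Gaussian prior in terms of its energy alone.

\begin{thm}[Upper bound]\label{thm: upper}
There are universal constants $c,C>0$ such that for every field $F$ and every $t\ge0$,
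\[
b_\nu(F)\le C\Big(\big(H(c\nu)+t\big)\En(F)+\sigma^2N_\nu(t)\Big).
\]
\end{thm}

The second shows that this cannot be improved on any graph.

\begin{thm}[Lower bound]\label{thm: lower}
For every $Q>0$ there is a field $F$ with $\En(F)\le Q^2$ and
\[
b_\nu(F)\ge\tfrac12\max\big(Q^2H(3\nu),\,S(\nu)\big).
\]
\end{thm}

\section{Proofs of Theorems \ref{thm: upper} and \ref{thm: lower}}\label{sec: proofs}

\subsection{Proof of Theorem \ref{thm: upper}}

One more label at $x$ changes the posterior variance according to
\begin{equation}\label{eq: update}
v_{X+x}(y)=v_X(y)-\frac{\qv{F_X(x),F_X(y)}^2}{\sigma^2+|F_X(x)|^2}.
\end{equation}
This identity also underlies the approximations of \cite{sollich} and the analysis of randomly pivoted Cholesky by \cite{cetw}. It leads us to define, for a field $G$,
\[
D_\nu(G)=\sum_{x,y}\nu_x\mu_y\frac{\qv{G(x),G(y)}^2}{\sigma^2+|G(x)|^2}.
\]
We also need a version of $H$ with a sharp cut-off,
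\[
h(\nu)=\max\{1/\lambda_k(A):\ A\subset V,\ k>\nu(A)\}.
\]
By a median we always mean the smallest one.

\subsubsection{Reduction to the median}

Let $q_j(y)$ be the median of $\sqrt{v_X(y)}$ when the labels have intensity $\nu/j$. A sample with intensity $\nu$ is the union of $j$ independent such samples, and additional labels reduce the variance. So under intensity $\nu$ we have $\PP(v_X(y)>q_j(y)^2)\le2^{-j}$. Splitting according to the first $j$ for which $v_X(y)\le q_j(y)^2$, we obtain
\[
b_\nu(F)\le\sum_{j\ge1}2^{1-j}\|q_j\|_\mu^2.
\]
By Lemma \ref{lem: median} below,
\[
\|q_j\|_\mu^2\le C\Big(\big(h(\eps\nu/j)+t\big)\En(F)+j\sigma^2N_\nu(t)\Big).
\]
If $k>\eps\nu(A)/j$, then $\eps\nu(A)/(4k)<j/4$. Hence $h(\eps\nu/j)\le e^{j/4}H(\eps\nu/4)$. Since $e^{1/4}<2$ the series converges, and the theorem follows with $c=\eps/4$.

\begin{lem}\label{lem: median}
Let $q_y$ be the median of $\sqrt{v_X(y)}$ under intensity $\nu$. For universal constants $\eps,C>0$ and all $t\ge0$,
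\[
\|q\|_\mu^2\le C\Big(\big(h(\eps\nu)+t\big)\En(F)+\sigma^2N_\nu(t)\Big).
\]
\end{lem}

\begin{proof}
Since $\Sigma_X\preceq I$, we have $|F_X(x)|\le|F(x)|$ and $|F_X(x)-F_X(y)|\le|F(x)-F(y)|$ for every $X$. If two random variables differ by at most a constant, then so do their medians. Therefore
\begin{equation}\label{eq: q}
q_x\le|F(x)|,\qquad|q_x-q_y|\le|F(x)-F(y)|.
\end{equation}
Let labels arrive at each vertex $x$ at rate $\nu_x$ during the time interval $[0,1]$, and let $X(s)$ be those present at time $s$. Let $G_s$ be the field that Lemma \ref{lem: compress} below associates with $U=F_{X(s)}$ and $q$. By parts (a) and (b) of that lemma and \eqref{eq: q}, $\En(G_s)\le3\En(F)$.

By part (a), $\|G_s\|_\mu^2=\sum_y\mu_y\eta_y(v_{X(s)}(y))$, where $\eta_y(v)=q_y^2v/(q_y^2+v)$. This is non-increasing in $s$ and at most $\|q\|_\mu^2$. Since $v_{X(1)}(y)\ge q_y^2$ with probability at least $1/2$,
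\[
\EE\|G_s\|_\mu^2\ge\tfrac14\|q\|_\mu^2,\qquad0\le s\le1.
\]
By \eqref{eq: update} and part (c), the jump process $\|G_s\|_\mu^2$ decreases at an expected rate of at least $D_\nu(G_s)/4$. Hence
\[
\int_0^1\EE D_\nu(G_s)\,ds\le4\|q\|_\mu^2.
\]
Now apply Lemma \ref{lem: nash} below to $G_s$, with $\eps\nu$ in place of $\nu$. Taking expectations and integrating over $s$ gives
\[
\tfrac14\|q\|_\mu^2\le350\Big(3\big(h(\eps\nu)+t\big)\En(F)+\eps^{-1}\sigma^2N_\nu(t)+4\eps\|q\|_\mu^2\Big).
\]
For $\eps=1/11200$ the last term is absorbed by the left-hand side.
\end{proof}

\subsubsection{A Nash inequality for fields}

For scalar functions, Nash inequalities follow from bounds on $\lambda_1(A)$ by cutting at a level set (\cite{grigoryan}). For a field we cut according to the direction of $G(x)$, at all scales simultaneously. Lipschitz cut-offs in the direction of a vector-valued function were used by \cite{lot} to prove higher-order Cheeger inequalities.

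\begin{lem}\label{lem: nash}
For every field $G$, every measure $\nu$ and every $t\ge0$,
\[
\|G\|_\mu^2\le350\Big(\big(h(\nu)+t\big)\En(G)+\sigma^2N_\nu(t)+D_\nu(G)\Big).
\]
\end{lem}

\begin{proof}
Write $\hat g=g/|g|$, with $\hat0=0$, and let $D^0_\nu$ denote $D_\nu$ for $\sigma=0$. We first show that
\begin{equation}\label{eq: nash0}
\|G\|_\mu^2\le34\,h(\nu)\En(G)+86\,D^0_\nu(G).
\end{equation}
Put $T=\sum_y\mu_yG(y)G(y)^T$, so that $D_\nu^0(G)=\sum_x\nu_x\hat G(x)^TT\hat G(x)$. For $j\in\mathbb Z$ let $P_j$ be the spectral projection of $T$ for the interval $(2^{j-1},2^j]$, and let $P_{\ge j}=\sum_{i\ge j}P_i$. Let $\chi$ be $0$ on $[0,1/4]$, $1$ on $[1/2,1]$ and linear in between. Define
\[
\Phi(g)=\sum_j\chi(|P_{\ge j}\hat g|)P_jg,\qquad U_j=P_j\,\Phi\circ G.
\]
The field $U_j$ vanishes outside $A_j=\{x:|P_{\ge j}\hat G(x)|>1/4\}$. We need four estimates.

First, for $|g|\le|g'|$ we have $|g-g'|\ge|g|\,|\hat g-\hat g'|$. As the $P_j$ are mutually orthogonal and $\chi$ is $4$-Lipschitz,
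\[
|\Phi(g)-\Phi(g')|\le|g-g'|+4|g|\,|\hat g-\hat g'|\le5|g-g'|.
\]
By \eqref{eq: lip}, $\sum_j\En(U_j)\le25\En(G)$.

Second, if $\mu_y>0$ then $G(y)$ lies in the range of $T$, so $G(y)=\sum_jP_jG(y)$. The indices $j$ with $|P_{\ge j}\hat G(y)|<1/2$ form an upper interval, and together they carry at most a quarter of $|G(y)|^2$. Hence $\sum_j\|U_j\|_\mu^2\ge\frac34\|G\|_\mu^2$.

Third, $\sum_j2^j|P_{\ge j}g|^2=\sum_i2^{i+1}|P_ig|^2\le4g^TTg$. Markov's inequality then gives
\[
\sum_j2^j\nu(A_j)\le16\sum_x\nu_x\sum_j2^j|P_{\ge j}\hat G(x)|^2\le64D_\nu^0(G).
\]

Fourth, fix $j$ and let $k=\lfloor\nu(A_j)\rfloor$. Diagonalise $\En$ and $\|\cdot\|_\mu^2$ simultaneously on the functions supported by $A_j$. Let $\phi_l$ be the $\mu$-orthonormal eigenfunctions belonging to those of $\lambda_1(A_j),\dots,\lambda_k(A_j)$ that are finite. Expanding each coordinate of $U_j$ gives
\[
\|U_j\|_\mu^2\le\sum_l\Big|\sum_y\mu_y\phi_l(y)U_j(y)\Big|^2+\frac{\En(U_j)}{\lambda_{k+1}(A_j)}.
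\]
Since $\sum_y\mu_yU_j(y)U_j(y)^T\preceq P_jTP_j\preceq2^jI$, each term in the sum over $l$ is at most $2^j$, by Cauchy--Schwarz. So $\|U_j\|_\mu^2\le2^j\nu(A_j)+h(\nu)\En(U_j)$.

Summing the fourth estimate over $j$ and inserting the other three proves \eqref{eq: nash0}, and with it the lemma for $\sigma=0$.

For $\sigma>0$ write $G=G'+G''$, where $G'(x)$ is the nearest point to $G(x)$ in the ball of radius $\sigma$. Both parts are $1$-Lipschitz functions of $G$, so both have energy at most $\En(G)$. Both are pointwise multiples of $G$ by factors in $[0,1]$, and $G''(x)=0$ unless $|G(x)|>\sigma$. From $\max(\sigma^2,|G(x)|^2)\ge(\sigma^2+|G(x)|^2)/2$ we therefore get
\[
D^0_\nu(G'')\le2D_\nu(G),\qquad\sum_y\mu_yG'(y)^TWG'(y)\le2D_\nu(G),
\]
where $W=\sigma^{-2}\sum_x\nu_xG'(x)G'(x)^T$. Let $P$ be the spectral projection of $W$ for $[0,1]$. The field $PG'/\sigma$ is admissible in the definition of $N_\nu(t)$, and $I-P\preceq W$. Thus
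\[
\|G'\|_\mu^2=\|PG'\|_\mu^2+\|(I-P)G'\|_\mu^2\le t\En(G)+\sigma^2N_\nu(t)+2D_\nu(G).
\]
It remains to apply \eqref{eq: nash0} to $G''$ and to use $\|G\|_\mu^2\le2\|G'\|_\mu^2+2\|G''\|_\mu^2$.
\end{proof}

\subsubsection{Compressing a field}

The next lemma replaces a field $U$ by one of size at most $q$, whose correlations control the decrease of the truncated variance of $U$. The construction uses the Drury--Arveson kernel $1/(1-\qv{z,z'})$ on the unit ball (see \cite{arveson}).

\begin{lem}\label{lem: compress}
Let $U$ be a field and $q:V\to[0,\infty)$. Put $v_x=|U(x)|^2$ and $\eta_x(v)=q_x^2v/(q_x^2+v)$. There is a field $G$ such that for all $x,y\in V$,
\begin{enumerate}[(a)]
\item $|G(x)|^2=\eta_x(v_x)$,
\item $|G(x)-G(y)|^2\le|U(x)-U(y)|^2+2(q_x-q_y)^2$,
\item $\displaystyle\frac{\qv{G(x),G(y)}^2}{\sigma^2+|G(x)|^2}\le4\Big(\eta_y(v_y)-\eta_y\Big(v_y-\frac{\qv{U(x),U(y)}^2}{\sigma^2+v_x}\Big)\Big)$.
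\end{enumerate}
\end{lem}

\begin{proof}
Set $G(x)=0$ where $q_x=0$. Given (a), the other statements are immediate for pairs that include such a vertex, so we may assume $q>0$. Write $a_x=(q_x^2+v_x)^{1/2}$ and $\gamma=\qv{U(x),U(y)}$. The kernel
\[
\Gamma(x,y)=\frac{q_x^2q_y^2}{a_xa_y}\sum_{j\ge1}\Big(\frac{\gamma}{a_xa_y}\Big)^j=\frac{q_x^2q_y^2\,\gamma}{a_xa_y(a_xa_y-\gamma)}
\]
is positive semi-definite by the Schur product theorem. Let $G$ be a field with this kernel. Taking $x=y$ gives (a).

Including the term $j=0$ can only increase distances, and turns the kernel into $q_x^2q_y^2/(a_xa_y-\gamma)$. Let $\delta=a_xa_y-\gamma-q_xq_y$, which is non-negative by Cauchy--Schwarz. Then
\[
|G(x)-G(y)|^2\le q_x^2+q_y^2-\frac{2q_x^2q_y^2}{q_xq_y+\delta}\le(q_x-q_y)^2+2\delta.
\]
Since $2a_xa_y\le a_x^2+a_y^2$, we have $2\delta\le|U(x)-U(y)|^2+(q_x-q_y)^2$. This proves (b).

In (c) we may assume $\gamma\ne0$. The difference in brackets equals
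\[
\frac{q_y^4\gamma^2}{a_y^2\big(a_y^2(\sigma^2+v_x)-\gamma^2\big)}.
\]
It suffices to show that this is at least $\Gamma(x,y)^2/(4\sigma^2+\Gamma(x,x))$. After clearing denominators the claim becomes
\[
q_x^4\big(a_y^2(\sigma^2+v_x)-\gamma^2\big)\le(a_xa_y-\gamma)^2\big(4\sigma^2a_x^2+q_x^2v_x\big).
\]
For the terms containing $\sigma^2$ it follows from
\[
a_xa_y-\gamma\ge a_y(a_x-\sqrt{v_x})\ge\frac{a_yq_x^2}{2a_x}.
\]
For the other terms it follows from the identity
\[
v_x(a_xa_y-\gamma)^2-q_x^2(a_y^2v_x-\gamma^2)=(v_xa_y-a_x\gamma)^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm: lower}}

\subsubsection{The noise term}\label{sec: noise}

Let $\sigma>0$ and let $F$ attain the maximum in \eqref{eq: dual}. As in \cite{opper}, convexity of the matrix inverse gives
\[
\EE\Sigma_X\succeq\Big(I+\sigma^{-2}\sum_x\nu_xF(x)F(x)^T\Big)^{-1}\succeq\tfrac12I.
\]
Hence $b_\nu(F)\ge S(\nu)/2$. This step is valid for any positive definite form $\En$.

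\subsubsection{The geometric term}

Noise increases the posterior variance, so we may take $\sigma=0$. Fix $A$ and $k$ with $\lambda_k(A)<\infty$. Let $U=k^{-1/2}(\phi_1,\dots,\phi_k)$ consist of the first $k$ $\mu$-orthonormal Dirichlet eigenfunctions of $A$. Then
\[
\sum_y\mu_yU(y)U(y)^T=I/k,\qquad\|U\|_\mu=1,\qquad\En(U)\le\lambda_k(A).
\]
Put $j=\lfloor2\nu(A)/k\rfloor+1$ and consider the tensor power $F=|U|\,\hat U^{\otimes j}$. With $\tau=\qv{\hat U(x),\hat U(y)}$ we have $1-\tau^j\le j(1-\tau)$, so
\[
|F(x)-F(y)|^2=(|U(x)|-|U(y)|)^2+2|U(x)||U(y)|(1-\tau^j)\le j|U(x)-U(y)|^2.
\]
Hence $\En(F)\le j\lambda_k(A)$.

Split the labels into $j$ independent samples of intensity $\nu/j$. Let $\Pi_i$ project onto the orthogonal complement of the vectors $U(x)$ with $x$ in the $i$th sample. The projection $\Pi_1\otimes\dots\otimes\Pi_j$ annihilates $F(x)$ for every labelled $x$. By independence,
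\[
\EE v_X(y)\ge\EE\big|(\Pi_1\otimes\dots\otimes\Pi_j)F(y)\big|^2=|U(y)|^2\big(\EE|\Pi_1\hat U(y)|^2\big)^j.
\]
Only labels in $A$ reduce the rank of $\Pi_1$, so
\[
\sum_y\mu_y|U(y)|^2\,\EE|\Pi_1\hat U(y)|^2=\frac{\EE\tr\Pi_1}k\ge1-\frac{\nu(A)}{jk}\ge\frac12.
\]
The weights $\mu_y|U(y)|^2$ sum to one, so Jensen's inequality gives $b_\nu(F)\ge2^{-j}$. Rescaled to have energy $Q^2$, the field has Bayes risk at least
\[
\frac{Q^2\,2^{-j}}{j\lambda_k(A)}\ge\frac{2Q^2\,4^{-j}}{\lambda_k(A)}\ge\frac{Q^2e^{-3\nu(A)/k}}{2\lambda_k(A)}.
\]
Maximising over $A$ and $k$ completes the proof.

\section{Function estimation from random labels}\label{sec: stat}

\subsection{Regression on an arbitrary graph}

We can now state the main result. For $B>0$ let $R^B$ be the minimax risk over the functions with $\En(f)\le Q^2$ and $\max_x|f(x)|\le B$. For $u:V\to[0,\infty)$ let $R_u$ be the value of $R$ when the potential $\kappa$ is replaced by $\kappa+u$.

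\begin{thm}[Regression]\label{thm: reg}
There are universal constants $c,C>0$ such that the following holds for every energy \eqref{eq: energy}, all measures $\mu$ and $\nu$, all $\sigma\ge0$ and all $Q,B>0$.
\begin{enumerate}[(i)]
\item (Minimax risk.)
\[
\tfrac1{80}\big(Q^2H(3\nu)+S(\nu)\big)\le R\le C\big(Q^2H(c\nu)+S(\nu)\big).
\]
\item (Posterior contraction.) If $\sigma>0$, there is a centred Gaussian prior $\Pi$ with
\[
\sup_{\En(f_0)\le Q^2}\EE_{f_0}\int\|f-f_0\|_\mu^2\,\Pi(df\mid X,Y)\le40R.
\]
\item (Bounded functions.) With the infimum taken over all $u\ge0$ such that $\sum_xu_x\le Q^2/B^2$,
\[
\tfrac1{20}\inf_uR_u\le R^B\le40\inf_uR_u.
\]
\end{enumerate}
\end{thm}

In Example \ref{ex: tail}, for instance, no estimator is uniformly consistent with $O(n^{1-1/r})$ labels, although the graph satisfies the same geometry condition as the grid.

The passage from Bayes risks to minimax risks is given by the following lemma. Its first two assertions are essentially those of \cite{pwx}. We include a proof, since we need Gaussian noise specifically, the case $\sigma=0$ and bounded functions.

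\begin{lem}\label{lem: minimax}
Let $\En$ be any positive definite quadratic form and $\bar b=\sup\{b_\nu(F):\En(F)\le Q^2\}$. Then $\bar b/20\le R\le\bar b$. If $\sigma>0$, there is a centred Gaussian prior for which the left-hand side in (ii) is at most $2\bar b$. If $\En$ has the form \eqref{eq: energy}, then $R^B\ge b_\nu(F)/20$ whenever $\En(F)\le Q^2$ and $|F|\le B$.
\end{lem}

\begin{proof}
Let $\sigma>0$ and regard $b_\nu$ as a function of the kernel $K$. The risk $\mathcal R(\hat f,K)$ of an estimator that is linear in $Y$, under a prior with second moment matrix $K$, is affine in $K$. The posterior mean minimises it. So $b_\nu$ is concave. It is continuous by dominated convergence, and attains the value $\bar b$ at some $K^*$ in the compact constraint set.

Let $\En(f_0)\le Q^2$ and let $\hat f_s$ be the posterior mean for $K_s=(1-s)K^*+sf_0f_0^T$. For $0<s<1$,
\[
\bar b\ge\mathcal R(\hat f_s,K_s)\ge(1-s)\bar b+s\,\EE_{f_0}\|\hat f_s-f_0\|_\mu^2.
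\]
Thus $\hat f_s$ has risk at most $\bar b$ at $f_0$. By Fatou's lemma, so does the posterior mean for $K^*$. Adding the expected posterior variance gives the bound $2\bar b$.

If $\sigma=0$ we may add artificial noise of any level. As that level decreases to zero, the continuous functions $b_\nu$ decrease to their noiseless version. On a compact set their maxima then converge to the maximum of the limit. So $R\le\bar b$ in this case too, and $b_\nu$ is still concave.

For the lower bounds, rotate $F$ so that its coordinates are orthogonal with respect to $\En$. Let $\theta$ have independent coordinates with density $\cos^2(\pi\theta_i/2)$ on $[-1,1]$. This density has Fisher information $\pi^2$ and variance less than $1/4$. The function $\qv{\theta,F}$ always has energy at most $Q^2$. Let $f_\theta$ be this function, truncated to $[-B,B]$ in the bounded case. By \eqref{eq: lip}, $f_\theta$ belongs to the class under consideration.

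Condition on $X$, fix $y$ with $v_X(y)>0$ and let $z=\Sigma_XF(y)$. The van Trees inequality (\cite{gill}), which follows by integration by parts in the direction $z$ and Cauchy--Schwarz, gives for every estimator
\[
\EE(\hat f(y)-f_\theta(y))^2\ge\frac{(\EE\,\partial_zf_\theta(y))^2}{\pi^2|z|^2+\sigma^{-2}\sum_i\qv{z,F(X_i)}^2}.
\]
If $\sigma=0$, the observations do not change as $\theta$ moves in the direction $z$, and the same argument gives this bound without the sum. In both cases the denominator is at most $\pi^2v_X(y)$. By Chebyshev's inequality the truncation is inactive at $y$ with probability at least $3/4$. So $\EE\,\partial_zf_\theta(y)\ge\frac34\qv{z,F(y)}=\frac34v_X(y)$, and the ratio is at least $v_X(y)/20$. We finish by summing over $y$ and averaging over $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: reg}]
Parts (i) and (ii) follow from Lemma \ref{lem: minimax} and Theorems \ref{thm: upper} and \ref{thm: lower}.

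For (iii), write $\bar b_u(Q^2)$ for $\bar b$ with potential $\kappa+u$. A function in the bounded class has energy at most $2Q^2$ for this potential. By the lemma and concavity,
\[
R^B\le\bar b_u(2Q^2)\le2\bar b_u(Q^2)\le40R_u.
\]
Conversely, let $b^*$ be the supremum of $b_\nu(K)$ subject to $\tr LK\le Q^2$ and $K(x,x)\le B^2$ for all $x$. The lemma gives $b^*\le20R^B$. Since $K=0$ is strictly feasible, there are Lagrange multipliers $t,s_x\ge0$ such that for all $K\succeq0$,
\[
b_\nu(K)\le b^*+t\tr LK+\sum_xs_xK(x,x)-\zeta,\qquad\zeta=tQ^2+B^2\sum_xs_x.
\]
Take $u_x=Q^2s_x/\zeta$, or $u=0$ if $\zeta=0$. Then $\sum_xu_x\le Q^2/B^2$. As $t\le\zeta/Q^2$, the right-hand side is at most $b^*$ whenever $\tr(L+\diag u)K\le Q^2$. Hence $R_u\le\bar b_u(Q^2)\le b^*$.
\end{proof}

\subsection{Regression under the geometry condition}

We return to the uniform case with $\Delta=I+n^{2/r}L_0$. Let $R_\beta(m)$ be the minimax risk over $\{f:\qv{f,\Delta^\beta f}_n\le Q^2\}$. In this subsection $\beta,Q>0$ and $\sigma\ge0$ are fixed, $n$ is large, and implied constants do not depend on $n$ or $m$.

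\begin{thm}[Local dimension]\label{thm: dim}
Suppose that the geometry condition holds with parameter $r$.
\begin{enumerate}[(i)]
\item For $1\le m\le n$ we have $R_\beta(m)\gtrsim(\sigma^2/m)^{2\beta/(2\beta+r)}$. If the local condition holds with parameter $d$, then
\[
R_\beta(m)\lesssim m^{-2\beta/d}+(\sigma^2/m)^{2\beta/(2\beta+r)}.
\]
\item If $\beta\le1$ and $R_\beta(m)\lesssim m^{-2\beta/d}$ for $1\le m\le n$, then the local condition holds with parameter $d$.
\end{enumerate}
In particular, for $\beta\le1$ and $\sigma>0$, the risk is of order $m^{-2\beta/(2\beta+r)}$ for all $1\le m\le n$ if and only if the local condition holds with $d=r+2\beta$.
\end{thm}

The upper bound has close relatives. The same threshold appears as a sufficient condition for kernel ridge regression in \cite{fischer}, and the iteration in the proof resembles the multilevel method of \cite{krieg}. Part (ii) shows that the condition is necessary for each individual sequence of graphs.

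\begin{proof}
For $\beta<1$, $\Delta^\beta$ is a positive multiple of $\int_0^\infty(I-e^{-s\Delta})s^{-1-\beta}\,ds$. So it has non-positive off-diagonal entries and non-negative row sums. Hence for $\beta\le1$ the form $\En_\beta(f)=\qv{f,\Delta^\beta f}_n$ is again of type \eqref{eq: energy}.

(i). For the lower bound let $\sigma>0$ and $k=\lceil m^{r/(2\beta+r)}\rceil$. A small multiple of $\sigma m^{-1/2}(\psi_1,\dots,\psi_k)$ is admissible in \eqref{eq: dual} for $\En_\beta$. Now use Section \ref{sec: noise} and Lemma \ref{lem: minimax}.

Denote the asserted upper bound by $\omega(m)$. By Lemma \ref{lem: minimax} it suffices to bound $b(m)=b_{m\mu}(F)$ for fields with $\En_\beta(F)\le Q^2$. If $\beta\le1$, then \eqref{eq: Hd} applied to $\Delta^\beta$ gives $H(m\mu)\lesssim m^{-2\beta/d}$, while $N_{m\mu}(t)\lesssim t^{-r/(2\beta)}/m$. Theorem \ref{thm: upper} with $t=\omega(m)$ gives the result.

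If $\beta>1$, split a sample of intensity $2m\mu$ into two independent halves. Given the first half $X$, apply Theorem \ref{thm: upper} with the form $\En_1$ to the field $F_X$, taking $t=\omega(m)^{1/\beta}$. By \eqref{eq: Hd} and $N_{m\mu}(t)\lesssim t^{-r/2}/m$,
\[
b(2m)\lesssim t\,\EE\,\En_1(F_X)+\omega(m),\qquad m>0.
\]
For any $\delta>0$ we have $t\lambda\le\delta+\delta^{1-\beta}(t\lambda)^\beta$. Moreover $\En_\beta(F_X)\le Q^2$, since $\Sigma_X\preceq I$. So for every $\delta>0$ there is a $C_\delta$ with $b(2m)\le\delta b(m)+C_\delta\omega(m)$. The ratio $\omega(m/2)/\omega(m)$ is bounded and $b\le Q^2$. Choosing $\delta$ small and iterating over $m/2,m/4,\dots$ gives $b(m)\lesssim\omega(m)$.

(ii). Theorem \ref{thm: reg}(i) for $\En_\beta$, with $m=1/\mu(A)$, shows that the first Dirichlet eigenvalue of $A$ for this form is at least a constant times $\mu(A)^{-2\beta/d}$. We conclude by the usual argument of Nash, as in \cite{grigoryan}. The function $g_s=e^{-s\Delta^\beta}(n1_{\{x\}})$ is non-negative and has $\mu$-integral at most one. Put
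\[
y(s)=\|g_s\|_n^2=\sum_ke^{-2s\lambda_k^\beta}\psi_k(x)^2.
\]
The function $(g_s-y/4)_+$ has squared norm at least $y/2$, and its support has measure at most $4/y$. Therefore
\[
-y'=2\En_\beta(g_s)\ge2\En_\beta\big((g_s-y/4)_+\big)\gtrsim y^{1+2\beta/d}.
\]
So $y(s)\lesssim s^{-d/(2\beta)}$, and $s=\lambda^{-\beta}$ gives the local condition.
\end{proof}

\subsection{Classification}

Let $\Delta$ now be the Laplacian of an arbitrary weighted graph, without potential. Let $\mu$ be uniform and $\nu=m\mu$ with $m\ge1$. The labels $Y_i\in\{-1,1\}$ are conditionally independent with means $f(X_i)$, so the soft label function is $(1+f)/2$. We impose smoothness directly on $f$, without a link function, and consider
\[
\mathcal F(\beta,Q)=\{f:V\to[-1,1]\ :\ \qv{f,\Delta^\beta f}_n\le Q^2\}.
\]
For a positive semi-definite matrix $M$ define
\[
\rho(M)=\min_{t\ge0,\ u\ge0}\Big(t+\frac1n\sum_xu_x+\frac1m\tr(I-tM-\diag u)_+\Big).
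\]
As in Theorem \ref{thm: reg}(iii), the potential $u$ removes eigenfunctions that are concentrated on small sets. By Lagrange duality in the kernel $K$,
\begin{equation}\label{eq: rho}
\rho(M)=\max\Big\{\|F\|_n^2:\ \qv{F,MF}_n\le1,\ |F|\le1,\ \frac1n\sum_xF(x)F(x)^T\preceq\frac Im\Big\},
\end{equation}
where matrices on $V$ act on each coordinate of a field.

\begin{thm}[Classification]\label{thm: class}
There is an estimator $\hat f$, depending only on the graph and on $m$, such that for all $\beta,Q>0$,
\[
c(\beta)\rho(\Delta^\beta/Q^2)\le\inf_{\tilde f}\sup_{f\in\mathcal F(\beta,Q)}\EE_f\|\tilde f-f\|_n^2\le\sup_{f\in\mathcal F(\beta,Q)}\EE_f\|\hat f-f\|_n^2\le C(\beta)\rho(\Delta^\beta/Q^2).
\]
The positive constants $c(\beta)$ and $C(\beta)$ depend only on $\beta$.
\end{thm}

Taking $u=0$ shows that $\rho(\Delta^\beta/Q^2)\le Q^2/\lambda_{k+1}^\beta+k/m$ for every $k$. So with $\Delta=n^{2/r}L_0$ the geometry condition alone gives the upper bound $m^{-2\beta/(2\beta+r)}$, in contrast with regression. For general intersections of ellipsoids in Gaussian models, semi-definite bounds of this kind are sharp up to a logarithmic factor (\cite{juditsky}). Here the heat semigroup allows us to avoid such a factor.

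\begin{proof}
Write $\rho=\rho(\Delta^\beta/Q^2)$ and $C_\beta=\max(1,\sup_{z>0}z^\beta e^{-2z})$. A constant field shows that $\rho\ge1/m$. The operators $e^{-s\Delta}$ are contractions for $\|\cdot\|_n$ and for the supremum norm, and
\begin{equation}\label{eq: smooth}
\qv{e^{-s\Delta}g,\Delta^\beta e^{-s\Delta}g}_n\le C_\beta s^{-\beta}\|g\|_n^2.
\end{equation}

\emph{Lower bound.} Let $F$ attain \eqref{eq: rho}, rotated so that its non-zero coordinates $F_i$ are orthogonal. Then $\|F_i\|_n^2\le1/m$ and $\sum_i\|F_i\|_n^2=\rho$. For independent random signs $\theta_i$ put $g_\theta=\sum_i\theta_iF_i$, and let $\bar g_\theta$ be its truncation to $[-10,10]$. Define
\[
f_\theta=a\,e^{-s\Delta}\bar g_\theta,\qquad s^\beta=10^{-2-\beta}\rho/Q^2,\qquad a=\min\big(1/20,\ (10^{2+\beta}C_\beta)^{-1/2}\big).
\]
Then $|f_\theta|\le1/2$, and $f_\theta\in\mathcal F(\beta,Q)$ by \eqref{eq: smooth} and $\|g_\theta\|_n^2=\rho$.

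We have $|g_\theta-\bar g_\theta|\le g_\theta^2/40$ and $\EE g_\theta(x)^4\le3|F(x)|^2$, so $\EE\|g_\theta-\bar g_\theta\|_n^2\le3\rho/1600$. From $(1-e^{-z})^2\le10^{-2}+(10z)^\beta$ we get $\EE\|g_\theta-e^{-s\Delta}g_\theta\|_n^2\le\rho/50$. Together these give $\EE\|f_\theta/a-g_\theta\|_n^2\le\rho/25$.

Changing one sign moves $f_\theta$ by at most $2a/\sqrt m$ in norm. The Kullback--Leibler divergence between the two laws of the data is then at most $(4/3)m\cdot4a^2/m\le1/75$. So their total variation distance is at most $1/2$, and every estimator of $\theta_i$ has mean squared error at least $1/2$. Projecting onto the $F_i$, we see that $\EE\|\tilde f/a-g_\theta\|_n^2\ge\rho/2$ for every estimator $\tilde f$. By the triangle inequality, $\EE\|\tilde f-f_\theta\|_n^2\ge a^2\rho/4$.

\emph{A projection estimator.} Split the labels into two independent samples of intensity $m\mu/2$. Given $M$, let $(t,u)$ attain $\rho(M)$. Let $(\phi_l)$ be the orthonormal eigenfunctions of $W=tM+\diag u$ with eigenvalue at most $1/2$. There are at most $2\tr(I-W)_+$ of them. From the first sample, estimate $\qv{f,\phi_l}_n$ by $(2/m)\sum_iY_i\phi_l(X_i)$. This is unbiased and has variance $2/m$. If $|f|\le1$ and $\qv{f,Mf}_n\le1$, the squared distance from $f$ to the span of the $\phi_l$ is at most $2\qv{f,Wf}_n\le2(t+n^{-1}\sum_xu_x)$. So the resulting estimator, truncated to $[-1,1]$, has risk at most $4\rho(M)$.

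\emph{Adaptation.} For $0\le l\le n$ let $\Pi_l$ project onto the span of $\psi_{l+1},\dots,\psi_n$. For $k\ge1$ let $l(k)$ be the largest $l$ with $\rho((m/k)\Pi_l)\le2k/m$. It exists, since $l=0$ qualifies. Let $\hat f_k$ be the projection estimator for $M=(m/k)\Pi_{l(k)}$.

Let $\hat f$ be the progressive mixture of the $\hat f_k$, computed from the second sample with prior weights $2^{-k}$. For squared loss, responses and predictors in $[-1,1]$, and $N$ independent observations, this rule has risk at most
\[
\inf_k\Big(\|\hat f_k-f\|_n^2+\frac{8\log2^k}{N+1}\Big)
\]
conditionally on the first sample and on $N$ (see \cite{audibert}). Here $\EE(N+1)^{-1}\le2/m$. Consequently
\begin{equation}\label{eq: oracle}
\EE_f\|\hat f-f\|_n^2\le20k/m\qquad\text{whenever }\|\Pi_{l(k)}f\|_n^2\le k/m.
\end{equation}

Now take $k=\lceil15C_\beta m\rho\rceil$ and $\Lambda^\beta=Q^2m/k$, and let $l$ be the number of eigenvalues of $\Delta$ that are at most $\Lambda$. Every $f\in\mathcal F(\beta,Q)$ has $\|\Pi_lf\|_n^2\le k/m$. Since $k/m\le16C_\beta\rho$, the theorem follows from \eqref{eq: oracle} once we show that $l(k)\ge l$.

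Suppose that $l(k)<l$, so that $\rho((m/k)\Pi_l)>2k/m$. Scaling down a maximiser in \eqref{eq: rho} gives a field $F$ that satisfies the last two constraints there, with $\|F\|_n^2=2k/m$ and $\|\Pi_lF\|_n^2\le k/m$. The field $G=(2C_\beta)^{-1/2}e^{-\Delta/\Lambda}F$ satisfies the same two constraints, and $\qv{G,\Delta^\beta G}_n\le Q^2$ by \eqref{eq: smooth}. Hence
\[
\rho\ge\|G\|_n^2\ge\frac{k}{2e^2C_\beta m}>\rho,
\]
a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec: conc}

For the Laplacian energy and its fractional powers, Theorem \ref{thm: reg} identifies the minimax risk of learning from random labels on every weighted graph. It shows which local information has to be added to the spectrum, namely the Dirichlet eigenvalues of each region, counted against the labels the region receives. Three matters are not settled by our results.

The first is regression with $\beta>1$. The form $\qv{f,\Delta^\beta f}_n$ then need not satisfy \eqref{eq: lip}, which we use in both the upper and the lower bound. Theorem \ref{thm: dim} gives a sufficient condition for the usual rate, but we do not have a formula that is sharp on every graph, as we do for classification with uniform labels.

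The second concerns the prior in Theorem \ref{thm: reg}. Its covariance is the solution of a concave maximisation problem and depends on $Q$, $\sigma$, $\mu$ and $\nu$. It would be useful to have an explicit prior with the same performance, and to know for which pairs $(\mu,\nu)$ a hierarchical version can adapt to $Q$ without loss.

Finally, we have studied real-valued functions and soft labels. For a labelling with values in $\{-1,1\}$ the edge part of the energy is four times the weight of the cut, so our upper bounds also bound the misclassification rate. Matching lower bounds for such labellings would presumably involve isoperimetric quantities in place of eigenvalues.

\end{document}
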